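\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{citethm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\sH}{\mathscr H}
\newcommand{\sX}{\mathscr X}
\newcommand{\sY}{\mathscr Y}
\newcommand{\cG}{\mathcal G}
\newcommand{\MB}{\mathsf{MB}}
\newcommand{\Mat}{\mathsf B}
\newcommand{\Burn}{\underline{\mathscr B}}
\newcommand{\Shape}[1]{\underline 2^{#1}\,\tilde\times\,{}_m\mathcal T_n}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\BarC}{Bar}

\begin{document}

\title{Khovanov spectra for tangles from words and lists}
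\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary construction of spectral arc algebras and tangle
bimodules, with short proofs of the invariance and gluing theorems of
Lawson, Lipshitz, and Sarkar.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
Khovanov homology began as an invariant of links~\cite{Kho00}. It was
soon made local: Khovanov attached a ring $H^n$, the arc algebra, to
$2n$ points, and a complex of bimodules to each tangle, so that
composition of tangles corresponds to tensor product~\cite{Kho02}.
Later, the link invariant was lifted to stable homotopy theory by
Lipshitz--Sarkar~\cite{LS14} and Hu--Kriz--Kriz~\cite{HKK16}. The two
lifts agree, and both are determined by a functor from a cube to the
Burnside category of finite sets and
correspondences~\cite{LLS17,LLS20}.

Lawson--Lipshitz--Sarkar~\cite{LLS} joined these developments by lifting
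the arc algebras and their bimodules to spectra. The main obstacle is
coherence. They start from Hu--Kriz--Kriz's functor on embedded
cobordisms, and decorate the cobordisms with divides to remove
monodromy. They then apply Elmendorf--Mandell's multiplicative
$K$-theory machine~\cite{EM06}, and rectify the output using model
structures on categories of multifunctors. Their invariance proof adapts
the explicit cancellations of~\cite{LS14}, one Reidemeister move at a
time, and their gluing proof repeats the construction over a larger
multicategory.

The closest simplification we know of is due to
Dranowski--Guo--Lauda--Manion~\cite{DGLM}, who replace divided
cobordisms by canonical cobordisms called frames. Their approach keeps
Hu--Kriz--Kriz's functor and the Elmendorf--Mandell machine, and they
comment that technology of the latter kind seems hard to avoid.

In this paper we prove the main theorems of~\cite{LLS} without a
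category of embedded cobordisms, a multiplicative machine,
rectification, or move-by-move cancellation.

\subsection{Statement of results}
Write $C(T)$ for Khovanov's complex of bimodules, and $N_\pm$ for the
numbers of positive and negative crossings of $T$. The terms in the
first theorem are recalled in Section~\ref{sec:burnside}.

\begin{theorem}\label{thm:one}
Every oriented $(2m,2n)$-tangle diagram $T$ with $N$ crossings
determines a multifunctor
\[
  \MB_T\colon \Shape{N}\to\Burn
\]
whose linearization recovers $H^m$, $H^n$, and $C(T)$. The stable
equivalence class of $(\MB_T,N_+)$ depends only on the isotopy class of
$T$.
\end{theorem}
(See Proposition~\ref{prop:MB} and Theorem~\ref{thm:comb-inv}.)

\begin{theorem}\label{thm:two}
There are spectral categories $\sH^n$ and, for each oriented
$(2m,2n)$-tangle diagram $T$, an $(\sH^m,\sH^n)$-bimodule $\sX(T)$, with
the following properties.
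\begin{enumerate}
\item The singular chains on $\sH^n$ and $\sX(T)$ are quasi-isomorphic
  to the algebra $H^n$ and the complex of bimodules $C(T)$.
\item Isotopic tangles have equivalent bimodules.
\item If $S$ is a $(2m,2n)$-diagram and $T$ is a $(2n,2p)$-diagram,
  there is an equivalence of bimodules
  $\sX(S)\otimes^{\mathbb L}_{\sH^n}\sX(T)\to\sX(ST)$.
\end{enumerate}
\end{theorem}
(See Proposition~\ref{prop:chains} and Theorems~\ref{thm:spec-inv}
and~\ref{thm:gluing}.)

In both theorems, the equivalences for Reidemeister moves induce
Khovanov's maps up to sign, and everything respects the quantum grading
(Section~\ref{sec:q}).

The proof has four steps.
\begin{enumerate}
\item We keep products of Khovanov generators unevaluated, as
  \emph{words}. The terms in the value of a word are paths of labelings,
  up to exchanging consecutive surgeries. Coherence follows from one
  lemma about three surgeries. Units are empty words, so no birth
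  cobordisms appear. (Sections~\ref{sec:ladybug}--\ref{sec:MB}.)
\item We filter by the quantum degree of the part of a generator that
  lies inside a Reidemeister move. Khovanov's chain-level theorem forces
  all but one of the subquotients to be acyclic. This treats all the
  moves at once. (Section~\ref{sec:filtration}.)
\item Finite \emph{lists} of words form a $\Gamma$-space. Concatenation
  is strictly associative, so the resulting spectra are already spectral
  categories and bimodules, with strictly associative gluing maps.
  (Section~\ref{sec:spectra}.)
\item The gluing map is an equivalence because the modules attached to
  flat tangles are free. (Section~\ref{sec:gluing}.)
\end{enumerate}

Several ingredients are borrowed. The plan of passing through the
Burnside category is that of~\cite{HKK16,LLS20,LLS}. The ladybug matching
and Lemma~\ref{lem:hexagon} are due to Lipshitz--Sarkar~\cite{LS14}; we
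include a short proof. Lemma~\ref{lem:normal} is a version, for posets,
of~\cite[Proposition 4.3]{LLS17}. Using formal words to make a product
strict goes back to Mac Lane and Isbell; see~\cite{Gui10} for the setting
closest to ours. The spaces of lists are a variant of Barratt--Eccles'
construction~\cite{BE74}. Invariance via sub- and quotient complexes
spanned by generators is the method of~\cite{LS14,LLS}, the braid form of
the third Reidemeister move comes from~\cite{Bal11}, and our filtration
is suggested by Bar-Natan's delooping~\cite{BN07}. The proofs below use
no earlier result about Khovanov spectra.

\begin{remark}
Theorems~\ref{thm:one} and~\ref{thm:two} assert that refinements with
certain properties exist, and we prove them for the objects constructed
here. For a link, $\MB_T$ is by construction the functor of~\cite{LLS17}
with its arrows reversed, up to the global choice of ladybug matching. We
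do not write down a comparison of our spectral bimodules with those
of~\cite{LLS}, which would require the machinery we are avoiding.
\end{remark}

\section{Background}

\subsection{Khovanov's bimodules}\label{sec:khovanov}
Let $V$ be the TQFT of the Frobenius algebra $\Z[X]/(X^2)$, with
comultiplication $1\mapsto 1\otimes X+X\otimes 1$ and
$X\mapsto X\otimes X$. A \emph{labeling} of a closed $1$-manifold $Z$
assigns $1$ or $X$ to each circle. The labelings form a basis of $V(Z)$.
For a connected cobordism of genus $0$, every matrix entry of $V$ is $0$
or $1$. In genus $1$, the only nonzero entry is a $2$, from the labeling
by $1$'s to the labeling by $X$'s.

A $(2m,2n)$-diagram lies in a vertical strip of any positive width, and
is horizontal near its $2m$ left and $2n$ right endpoints. We also allow
the identity diagram $I_n$, of width zero. Concatenation
$(S,T)\mapsto ST$ is then strictly associative, with units $I_n$.
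Orientations are used only for grading shifts. A \emph{vertex} of $T$ is
a function $v$ from its crossings to $\{0,1\}$. It determines a
resolution $T_v$, and $|v|$ is its number of $1$'s.

Let $\Mat_n$ be the set of crossingless matchings of $2n$ points. For
$a\in\Mat_m$ and $b\in\Mat_n$, let $L_v(a,T,b)$ be the set of labelings
of $aT_v\bar b$, where $\bar b$ is the reflection of $b$. We omit $v$ if
$T$ has no crossings. Surgering $\bar b b$ into horizontal strands, outer
arcs first, gives products
\begin{equation}\label{eq:kh-product}
  \Z L_u(a,S,b)\otimes\Z L_v(b,T,c)\to\Z L_{(u,v)}(a,ST,c).
\end{equation}
The arc algebra is $H^n=\bigoplus_{a,b}\Z L(a,I_n,b)$. The complex $C(T)$
is the total complex of the cube $v\mapsto\bigoplus_{a,b}\Z L_v(a,T,b)$
of saddle maps, with $v$ in homological degree $N_--|v|$. The
products~\eqref{eq:kh-product} give the multiplication, the bimodule
structures, and Khovanov's isomorphism
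$C(S)\otimes_{H^n}C(T)\cong C(ST)$.

For $x\in L_v(a,T,b)$ with $b\in\Mat_n$, put
\[
  q(x)=\#X-\#1+n-|v|,
\]
where $\#X$ and $\#1$ count the circles with each label. The products and
saddle maps preserve $q$, and the quantum grading on $C(T)$ is
$q+2N_--N_+$. On $H^n$ we have $q\geq0$, with equality only for the
\emph{units} $1_a$, which label each circle of $a\bar a$ by $1$.

\begin{lemma}[\cite{Kho02}]\label{lem:free}
Suppose that $aS_u$ consists of some circles together with the
crossingless matching $a'$. For each labeling $\ell$ of these circles,
let $e_\ell\in L_u(a,S,a')$ be the extension of $\ell$ by $1$'s. Then
$(\ell,y)\mapsto e_\ell\cdot y$ is a bijection
$\coprod_\ell L_v(a',T,c)\to L_{(u,v)}(a,ST,c)$.
\end{lemma}
\begin{proof}
Each surgery in the product merges a circle labeled $1$ into another
circle. So $e_\ell\cdot y$ is the union of the labelings $\ell$ and $y$.
\end{proof}

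\begin{citethm}[Khovanov]\label{thm:kh}
\leavevmode
\begin{enumerate}
\item\label{kh:inv} Diagrams of isotopic oriented tangles have homotopy
  equivalent complexes of graded bimodules~\cite[Theorem 2]{Kho02}.
\item\label{kh:unique} If the two diagrams consist of the two sides of a
  Reidemeister move together with horizontal strands, such a homotopy
  equivalence is unique up to sign and
  homotopy~\cite[Section 3]{Kho06}.
\end{enumerate}
\end{citethm}
We use part~(\ref{kh:unique}) only to identify our maps with Khovanov's.

\subsection{Burnside multifunctors}\label{sec:burnside}
The following definitions, from~\cite{LLS}, are needed only for
Theorem~\ref{thm:one}.

The objects of the Burnside multicategory $\Burn$ are finite sets. A
multimorphism $(A_1,\dots,A_k)\to A$ is a finite correspondence from
$\prod A_i$ to $A$, composition is fiber product, and the $2$-morphisms
are isomorphisms of correspondences. (To make composition strict, all
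sets carry embeddings in Euclidean spaces, which we choose arbitrarily.)
Counting elements \emph{linearizes} a correspondence to a multilinear map
of free abelian groups.

The objects of $\Shape N$ are the pairs $(a,a')$ in $\Mat_m$, the pairs
$(b,b')$ in $\Mat_n$, and the symbols $(v,a,T,b)$ with $v\in\{0,1\}^N$.
Its \emph{basic multimorphisms} are:
\begin{itemize}
\item the products $(a_0,a_1),\dots,(a_{k-1},a_k)\to(a_0,a_k)$ for
  $k\geq0$, and likewise for $\Mat_n$;
\item the actions
  $(a_0,a_1),\dots,(v,a_k,T,b_0),\dots,(b_{l-1},b_l)\to(v,a_0,T,b_l)$;
\item the arrows $(u,a,T,b)\to(v,a,T,b)$ for $u\leq v$.
\end{itemize}
A general multimorphism is a planar rooted tree of basic ones. There is
exactly one $2$-morphism between any two trees with the same inputs and
output.

Consider pairs $(F,d)$, where $d\in\Z$ and $F\colon\Shape N\to\Burn$ is a
multifunctor with fixed restrictions to the pairs $(a,a')$ and $(b,b')$.
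Linearizing gives a cube of bimodules, which we totalize with $v$ in
degree $N-|v|-d$. \emph{Stable equivalence} is generated by two
relations.
\begin{itemize}
\item The two ends $\{0\}\times\underline2^N$ and
  $\{1\}\times\underline2^N$ of a multifunctor on $\Shape{N+1}$ are
  equivalent if the induced chain map is a quasi-isomorphism. In
  particular, isomorphic multifunctors are equivalent.
\item We may permute coordinates, or include the cube as a face of a
  larger one and extend $F$ by the empty set. In the latter case $d$
  increases by the number of new coordinates that equal $0$ on the face.
\end{itemize}

\subsection{Symmetric spectra}
We work with symmetric spectra of simplicial sets~\cite{HSS00}, and
\emph{equivalence} means stable equivalence. Bimodules are equivalent if
they are joined by a zigzag of objectwise equivalences. We use the
following standard facts.
\begin{enumerate}
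\item[(S1)] A $\Gamma$-space is a functor $A$ from finite pointed sets to
  pointed simplicial sets with $A(*)=*$. It gives a spectrum whose $k$th
  space is the diagonal of $A(S^k)$, where $S^k=(S^1)^{\wedge k}$.
  Natural pairings $A(K)\wedge A'(K')\to A''(K\wedge K')$ give pairings
  of spectra, compatibly with associativity and
  units~\cite{Sch99,MMSS01}. The $\Gamma$-space
  $K\mapsto G\otimes\widetilde\Z[K]$ gives the Eilenberg--Mac Lane
  spectrum $HG$.
\item[(S2)] A map inducing an isomorphism on
  $\operatorname{colim}_k\pi_{*+k}(Y_k)$ is an equivalence. So is a
  homology isomorphism between bounded below spectra. Wedges, mapping
  cones, and realizations of simplicial spectra preserve
  equivalences~\cite{HSS00,Shi00}.
\item[(S3)] A spectrum $Y$ is \emph{flat} if for each $k$ the latching
  map
  \[
    \operatorname*{colim}_{U\subsetneq\{1,\dots,k\}}
    Y_U\wedge S^{U^c}\to Y_k
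  \]
  is injective. Smashing with a flat spectrum preserves equivalences.
  Flat spectra are closed under wedges, smash products, and mapping
  cones. There is a flat spectrum $\Sph^{-1}$ with an equivalence
  $S^1\wedge\Sph^{-1}\to\Sph$. See~\cite[Section 5.3]{HSS00}
  and~\cite[Section I.5]{Sch}.
\item[(S4)] The homotopy theories of $H\Z$-modules and of chain complexes
  are monoidally equivalent, as are those of their algebras and
  modules~\cite{Shi07}. Under this equivalence, $H\Z\wedge Y$ corresponds
  to the singular chains $C_*Y$, and the Eilenberg--Mac Lane spectrum of
  a ring or bimodule corresponds to that ring or bimodule.
\end{enumerate}

For a strictly commutative cube $v\mapsto Y_v$, let $\Cone(Y)$ be the
iterated mapping cone. It is the quotient of
$\bigvee_v Y_v\wedge\bigwedge_{i:v_i=0}\Delta^1$, with $\Delta^1$ based
at $0$, in which the face where the $i$th coordinate is $1$ is attached
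by the $i$th edge map. There are associative isomorphisms
$\Cone(Y)\wedge\Cone(Y')\cong\Cone(Y\wedge Y')$. On chains, $\Cone$
becomes the total complex, with $v$ in degree $N-|v|$.

\section{The combinatorial invariant}

\subsection{A lemma about ladybugs}\label{sec:ladybug}
Let $Z$ be a closed $1$-manifold in the plane. A \emph{surgery arc} is an
embedded arc meeting $Z$ exactly in its endpoints. Surgery along it
merges two circles or splits one. A \emph{step} is a pair of labelings,
before and after the surgery, which agree on the circles not involved
and have one of the forms
\[
  11\to1,\quad 1X\to X,\quad X1\to X,\qquad
  1\to1X,\quad 1\to X1,\quad X\to XX
\]
on the others. A \emph{path} is a sequence of consecutive steps. For a
given sequence of surgeries, the number of paths between two labelings is
the corresponding matrix entry of $V$ on the trace of the surgeries. In
particular, for disjoint arcs it does not depend on their order.

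Let $s,s'$ be disjoint surgery arcs. Between given labelings there is at
most one path in each order, unless the trace has a component of genus
$1$. That happens exactly when $s$ and $s'$ are interlaced chords of one
circle, a configuration called a \emph{ladybug}. The chords then lie on
opposite sides of the circle, and their endpoints cut it into four arcs.
Travel along either chord, in either direction, and turn right on
reaching the circle. This selects two opposite arcs, the \emph{right
arcs}, which are the same for both chords. Surgery on either chord puts
the right arcs on different circles. A path through a ladybug has the
form $1\to 1X\to X$, and is determined by its order and by which right
arc is labeled $X$ at the middle stage.

\begin{definition}
A \emph{swap} replaces a path in the order $s,s'$ by a path in the order
$s',s$ with the same ends. For a ladybug, we take the path in which the
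same right arc is labeled $X$. Otherwise, there is only one choice.
\end{definition}

\begin{lemma}\label{lem:hexagon}
Given three disjoint surgery arcs, two paths which are related by swaps
and use the arcs in the same order are equal.
\end{lemma}
\begin{proof}
Fix the initial and final labelings. We may assume that there is more
than one path in each order, so the trace has a component of positive
genus. Every component has both incoming and outgoing boundary. By Euler
characteristic, this component is therefore unique and has genus $1$, and
it contains either two saddles and two boundary circles, or three saddles
and three boundary circles. Its incoming circles are labeled $1$ and its
outgoing circles $X$.

Reversing time, exchanging $1$ with $X$, and reflecting the plane takes
paths to paths and swaps to swaps. Indeed, the list of steps is
symmetric; passing to the dual surgery arcs exchanges the right arcs of a
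ladybug with the other two arcs, and the reflection exchanges them back.
So we may assume that the genus $1$ component has a single incoming
circle $Z_0$. Some two chords of $Z_0$ are interlaced, since otherwise
every surgery on it is a split. Interlaced chords lie on opposite sides
of $Z_0$, so three chords cannot be pairwise interlaced. This leaves two
cases.

\emph{Case 1: only $s_1$ and $s_2$ are interlaced.} Then $s_3$ either
belongs to another component of the trace, or splits off a circle that
misses $s_1$ and $s_2$. In the latter case that circle is outgoing, hence
labeled $X$, so the step at $s_3$ leaves the label of the remaining
circle unchanged. Either way, erasing this step identifies the paths in
any given order with paths through the ladybug $\{s_1,s_2\}$. Swaps
involving $s_3$ do not change the erased path, and a swap of $s_1$ with
$s_2$ remains a swap. So the choice of right arc is invariant under
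swaps, and it distinguishes the paths in each order.

\emph{Case 2: $s_2$ is interlaced with both $s_1$ and $s_3$.} Mark points
$r,r'\in Z_0$ just to the right of the two ends of $s_2$. They lie on the
two right arcs of both ladybugs. So the first step of any path splits
$Z_0$ into a circle through $r$ and a circle through $r'$. Call the point
whose circle receives $X$ the \emph{winner}. One of the two remaining
surgery arcs joins these circles, so the remaining arcs do not form a
ladybug. Thus a path is determined by its order and its winner.

Swapping the last two steps does not change the winner. Neither does
swapping the first two when they form a ladybug. Otherwise the first two
steps are at $s_1$ and $s_3$, and cut $Z_0$ into three circles, with $r$
and $r'$ on the two outer ones. Then $s_2$ merges the outer circles into
a circle labeled $X$, so exactly one of them is labeled $X$. One of the
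outer circles was created by the first step and untouched by the second.
Hence the winner is the point labeled $X$ after two steps, and this too
is unchanged by the swap.
\end{proof}

\subsection{A wealth of words}\label{sec:words}
A \emph{letter} is an element of some $L_u(a,T,b)$ other than a unit
$1_a\in L(a,I_n,a)$. It remembers $a$, $T$, $u$, and $b$. A \emph{word}
is a string $w=x_1\cdots x_k$ of letters
$x_i\in L_{u_i}(a_{i-1},T_i,a_i)$. We say that $w$ goes from $a_0$ to
$a_k$, lies over $T=T_1\cdots T_k$, and has vertex $u=(u_1,\dots,u_k)$.
There is an empty word at each $a$, lying over the identity diagram, and
we identify it with $1_a$. Thus $L_u(a,T,b)$ is a set of words of length
at most one.

Draw the letters of $w$ side by side, so that $w$ is a labeling of a
planar $1$-manifold. Between consecutive letters there is a
\emph{junction} $\bar a_ia_i$. Given a vertex $v\geq u$, the \emph{sites}
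of $(w,v)$ are the crossings at which $u$ and $v$ differ, and the arcs of
the matchings at the junctions. Surgery at a crossing changes its
resolution. Surgery at an arc $\alpha$ replaces $\bar\alpha$ and $\alpha$
by two horizontal strands.

Partially order the sites by making each arc precede the arcs nested
inside it at the same junction. Call a linear extension an
\emph{admissible order}. After surgery on an initial segment of an
admissible order, the minimal remaining sites are represented by disjoint
surgery arcs in the plane. The picture is well defined up to isotopy near
the junctions and crossings, which affects neither its circles nor its
right arcs. (At the site $\alpha$, turning right leads to the lower end
of $\alpha$ and the upper end of $\bar\alpha$.) For the same reason, we
may erase a junction once it consists of horizontal strands.

\begin{definition}
Consider the paths that start at $w$ and use all the sites of $(w,v)$ in
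an admissible order. Let $P_v(w)$ be the finite set of such paths, modulo
swaps of consecutive steps at incomparable sites. The final labeling
defines a map $t\colon P_v(w)\to L_v(a_0,T,a_k)$. If
$w\in L_v(a_0,T,a_k)$, then $P_v(w)$ consists of one trivial path, with
$t=w$.
\end{definition}

\begin{lemma}\label{lem:normal}
For every admissible order $\prec$, each class in $P_v(w)$ contains
exactly one path in the order $\prec$.
\end{lemma}
\begin{proof}
If consecutive steps occur at sites $s\succ s'$, then $s$ and $s'$ are
incomparable, because they occur both ways in admissible orders. Regard
swapping them as a rewriting rule. Every swap is a rewriting or the
inverse of one. Rewriting lowers the number of inversions, so it
terminates, and the irreducible paths are those in the order $\prec$.

By Newman's lemma~\cite{New42}, each class has a unique irreducible
element provided that any two rewritings of one path can be continued to
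a common path. Rewritings of disjoint pairs of steps commute. Overlapping
ones involve consecutive steps at sites $s\succ s'\succ s''$. These sites
are pairwise incomparable, so they are represented by three disjoint
arcs. Both rewritings can be continued to the order $s'',s',s$, and the
results agree by Lemma~\ref{lem:hexagon}.
\end{proof}

In particular, $\sum_{p\in P_v(w)}t(p)$ is Khovanov's product of the
letters of $w$, followed by the cube map from $u$ to $v$. The following
proposition contains all the coherence we need.

\begin{proposition}\label{prop:factor}
Let $w=w_1\cdots w_r$, where the $w_i$ are possibly empty words. Let
$v_i$ be a vertex greater than or equal to the vertex of $w_i$, and let
$v\geq(v_1,\dots,v_r)$. Concatenation of paths is a bijection
\[
  \bigl\{(p_1,\dots,p_r,p)\bigm| p_i\in P_{v_i}(w_i),\
  p\in P_v\bigl(t(p_1)\cdots t(p_r)\bigr)\bigr\}\longrightarrow P_v(w)
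\]
which preserves the final labeling. These bijections are associative, and
trivial paths are units for them.
\end{proposition}
\begin{proof}
First, if $w_i$ is nonempty then $t(p_i)$ is a letter. Only the case that
$w_i$ lies over an identity diagram needs comment, and then $q(t(p_i))$
is the sum of the degrees of the letters of $w_i$, which is positive. So
the sites of $(w,v)$ are the sites of the $(w_i,v_i)$ together with those
of $(t(p_1)\cdots t(p_r),v)$. There are no order relations between these
groups of sites.

Concatenation respects swaps, so it is defined on classes. Choose an
admissible order on each group, and order the sites of $(w,v)$ group by
group. On paths in these orders, concatenation is plainly bijective.
By Lemma~\ref{lem:normal}, it is bijective on classes.

Steps performed on different subwords involve disjoint circles, so
swapping them just interchanges them. Hence the order in which we treat
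disjoint subwords is immaterial. Associativity and unitality now follow
from the same properties of concatenation of paths.
\end{proof}

\subsection{The multifunctor}\label{sec:MB}
Let $T$ be a $(2m,2n)$-diagram with ordered crossings. On objects,
$\MB_T$ sends
\[
  (a,a')\mapsto L(a,I_m,a'),\qquad (b,b')\mapsto L(b,I_n,b'),\qquad
  (v,a,T,b)\mapsto L_v(a,T,b).
\]
For a tree $\theta$ with $k$ inputs, let $P(\theta)$ be the
correspondence $\coprod_{(x_1,\dots,x_k)}P_v(x_1\cdots x_k)$ with target
map $t$. Here $x_i$ ranges over the set at the $i$th input, units are
read as empty words, and $v$ is the vertex of the output. This depends
only on the inputs and output of $\theta$.

Put $\MB_T(\theta)=P(\theta)$ for basic $\theta$, and extend to all trees
by composition. Proposition~\ref{prop:factor} gives isomorphisms
$c_\theta\colon\MB_T(\theta)\to P(\theta)$. Send the $2$-morphism
$\theta\to\theta'$ to $c_{\theta'}^{-1}c_\theta$.

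\begin{proposition}\label{prop:MB}
This defines a multifunctor. Its restrictions to the pairs $(a,a')$ and
$(b,b')$ are independent of $T$ and linearize to $H^m$ and $H^n$. The
total complex of $(\MB_T,N_+)$ is $C(T)$.
\end{proposition}
\begin{proof}
Composition of trees and vertical composition of $2$-morphisms are
respected by definition. If $\theta$ is grafted from smaller trees, then
by associativity $c_\theta$ is the product of their maps $c$ followed by
concatenation. So horizontal composition is respected as well. The other
claims follow from the observation after Lemma~\ref{lem:normal}.
\end{proof}

\subsection{A filtration for all the moves}\label{sec:filtration}
Suppose a disk meets $T$ in a subdiagram $D$ with $2k$ endpoints. Assume
that $D$ is a single curl or, ignoring orientations, a braid diagram
isotopic to the trivial braid. Then $D$ is isotopic to a crossingless
matching $\tau_0$ of its endpoints. For any crossingless matching $\tau$,
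let $T[\tau]$ be the result of replacing $D$ by $\tau$. We call the
passage from $T$ to $T'=T[\tau_0]$ a \emph{deletion}.

The first two Reidemeister moves are deletions. The third exchanges two
diagrams $\beta,\beta'$ of the same braid, and each of these is obtained
from $\beta(\beta')^{-1}\beta'$ by a deletion. So it suffices to prove
invariance under planar isotopies and deletions.

A \emph{state} $g$ of $D$ is a vertex $v$ of $D$ together with a labeling
of the closed components of $D_v$. Let $\tau(g)$ be the matching formed
by the other components, and put
\[
  j(g)=\#X-\#1-|v|+2N_-(D)-N_+(D).
\]
A labeling over $T$ consists of a state $g$ and an \emph{outer labeling}
over $T[\tau(g)]$. The same is true at each stage of a path, and steps
outside the disk do not change the state.

\begin{lemma}\label{lem:monotone}
A step at a crossing of $D$ either lowers $j$, or preserves $j$, $\tau$,
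and the outer labeling. Whether two states are joined by a step of the
second kind depends only on the two states.
\end{lemma}
\begin{proof}
The step raises $|v|$ by $1$. There are four possibilities in the disk.
\begin{itemize}
\item Only closed components are involved. Then $\#X-\#1$ rises by $1$,
  and the step is of the second kind.
\item A closed component merges into an arc. If its label is $1$, the
  step is of the second kind, and exists for every outer labeling. If its
  label is $X$, then $j$ drops by $2$.
\item A closed component splits off an arc. If its label is $X$, the step
  is of the second kind, and exists for every outer labeling. If its
  label is $1$, then $j$ drops by $2$.
\item Two different arcs are reconnected. Then $j$ drops by $1$.\qedhere
\end{itemize}
\end{proof}

Let $M$ be the free abelian group on the states, with the differential
that counts steps of the second kind with the usual signs. It splits as
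$\bigoplus_{\tau,j}M_{\tau,j}$.

\begin{lemma}\label{lem:acyclic}
The complex $M_{\tau,j}$ is acyclic unless $(\tau,j)=(\tau_0,0)$. The
complex $M_{\tau_0,0}$ is spanned by a single state $g_0$, whose vertex
$v_0$ has $N_+(D)$ zeros.
\end{lemma}
\begin{proof}
View $D$ as a $(0,2k)$-tangle. By Lemma~\ref{lem:free},
\[
  C(D)=\bigoplus_g e_gH^k,\qquad e_gH^k\cong 1_{\tau(g)}H^k,
\]
where $e_g$ extends the state $g$ by $1$'s. The quantum degree of $e_g$
is $j(g)$. So $C(D)/\bigl(C(D)\cdot H^k_{>0}\bigr)$ has basis
$\{e_g\}$, and its differential counts the steps that preserve $j$. That
is, this quotient is $M$, and $M_{\tau,j}$ is the part of $M\cdot1_\tau$
in quantum degree $j$.

By Theorem~\ref{thm:kh}(\ref{kh:inv}), $C(D)$ is homotopy equivalent to
$1_{\tau_0}H^k$ as a complex of graded right modules. Passing to the
quotient is an additive functor, so it preserves homotopy equivalences.
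Hence the homology of $M$ is a single $\Z$, lying in $M_{\tau_0,0}$ and
in homological degree $0$.

If $D$ is a braid, only one state has $\tau=\tau_0$, since any other
resolution has fewer through strands. If $D$ is a curl, its three states
have $j=0,-2,-2$ or $j=0,2,2$, according to the sign of the crossing. So
$M_{\tau_0,0}$ is spanned by one state. This state lies in homological
degree $0$, which means that $|v_0|=N_-(D)$.
\end{proof}

For a labeling $y$ over $T$ with state $g$, define
\[
  h(y)=\begin{cases}
    1/2 & \text{if $j(g)=0$ and $g\neq g_0$,}\\
    j(g) & \text{otherwise.}
  \end{cases}
\]
Thus $h(y)=0$ exactly when $g=g_0$. Call a word over $T$ \emph{simple} if
one of its letters lies over $T$, so that the others lie over identity
diagrams, and let $h(w)$ be the value of $h$ on that letter. By
Lemmas~\ref{lem:monotone} and~\ref{lem:acyclic}, $h$ never increases
along a path.

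For an interval $J\subset\R$, let $L^J_v\subset L_v(a,T,b)$ be the set
where $h\in J$. For a simple word with $h(w)\in J$, let
$P^J_v(w)=t^{-1}(L^J_v)$. If $h$ lies in $J$ at both ends of a path, it
does so throughout. So Proposition~\ref{prop:factor} remains true for
these sets, and we obtain a multifunctor $\MB^J$ with total complex
$C^J$. We use the evident abbreviations, such as $\MB^{\leq0}$ and
$\MB^0$.

The multifunctor $\MB^0$ is supported on the face where the crossings of
$D$ are resolved by $v_0$. Paths in this face use no sites in the disk.
So forgetting the closed components of $D_{v_0}$ identifies its words,
paths, and swaps with those of $\MB_{T'}$. In particular,
$C^0\cong C(T')$, and this preserves both gradings by
Lemma~\ref{lem:acyclic}.

\begin{lemma}\label{lem:zigzag}
The inclusion and projection $C(T)\leftarrow C^{\leq0}\to C^0\cong C(T')$
are homotopy equivalences of complexes of graded bimodules. The resulting
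map for a Reidemeister move is Khovanov's, up to sign and homotopy.
\end{lemma}
\begin{proof}
The function $h$ filters $C(T)$ by subcomplexes, and the filtration
splits over the arc algebras if we ignore the differential. By
Lemma~\ref{lem:monotone}, each subquotient other than $C^0$ is, up to
shifts, a sum of complexes $M_{\tau,j}\otimes C(T[\tau])$ with
$(\tau,j)\neq(\tau_0,0)$. Here $M_{\tau,j}$ is a bounded acyclic complex
of free abelian groups, hence contractible. So the cokernel $C^{>0}$ of
the inclusion and the kernel $C^{<0}$ of the projection are contractible.
This proves the first claim.

For the second, arrange by a planar isotopy that $T=T_1T_2T_3$, where
$T_2$ consists of the move and horizontal strands. Khovanov's map has the
form $1\otimes f\otimes1$ on $C(T_1)\otimes C(T_2)\otimes C(T_3)$. So
does ours, because the products~\eqref{eq:kh-product} do not change the
state in the disk. Now apply Theorem~\ref{thm:kh}(\ref{kh:unique}) to
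$T_2$.
\end{proof}

\begin{theorem}\label{thm:comb-inv}
The stable equivalence class of $(\MB_T,N_+)$ is an isotopy invariant.
The equivalences for Reidemeister moves induce Khovanov's maps, up to
sign and homotopy.
\end{theorem}
\begin{proof}
A planar isotopy gives an isomorphism of multifunctors, and reordering
the crossings permutes coordinates. So consider a deletion.

Let $(J_0,J_1)$ be $((-\infty,0],\R)$ or $((-\infty,0],\{0\})$. Define a
multifunctor on $\Shape{N+1}$ as in Section~\ref{sec:MB}, placing
$L_v^{J_i}$ at the vertex $(i,v)$ and using all classes of paths between
the prescribed sets. Along a path from $J_0$ to $J_1$, the function $h$
stays in $J_0\cap J_1$. So the bijections of
Proposition~\ref{prop:factor} restrict to these correspondences, and we
do get a multifunctor. The two induced chain maps are those of
Lemma~\ref{lem:zigzag}. Hence $\MB_T$, $\MB^{\leq0}$, and $\MB^0$, each
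with the integer $N_+(T)$, are stably equivalent.

Finally, $\MB^0$ is the extension of $\MB_{T'}$ by the empty set, along a
face with $N_+(D)=N_+(T)-N_+(T')$ new zeros.
\end{proof}

\section{From words to spectra}\label{sec:spectra}

\subsection{The spectral categories and bimodules}
Fix $a$, $T$, $v$, and $b$, and write $L_v=L_v(a,T,b)$.

\begin{definition}
For a finite pointed set $K$, define a groupoid $\cG_v(a,T,b)(K)$ as
follows. An object is a finite \emph{list}
\[
  \xi=\bigl((w_1,k_1),\dots,(w_r,k_r)\bigr),
\]
where each $w_i$ is a word from $a$ to $b$, over $T$, with vertex at most
$v$, and $k_i\in K\setminus\{*\}$. Its \emph{value} is the finite set
$|\xi|_v=\coprod_iP_v(w_i)$, with the map $(t,k)\colon|\xi|_v\to
L_v\times K$ that sends $p\in P_v(w_i)$ to $(t(p),k_i)$. A morphism
$\xi\to\xi'$ is a bijection $|\xi|_v\to|\xi'|_v$ over $L_v\times K$.
\end{definition}

A pointed map $f\colon K\to K'$ acts on lists by applying $f$ to the
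$k_i$ and deleting the entries sent to the basepoint. It acts on
morphisms by restriction. This is strictly functorial, so the nerves,
based at the empty list, form a $\Gamma$-space. Let $\sY_v(a,T,b)$ be the
associated spectrum.

Given lists $\xi_i\in\cG_{v_i}(a_{i-1},T_i,a_i)(K_i)$ for $1\leq i\leq r$
and a vertex $v\geq(v_1,\dots,v_r)$, define their \emph{product}
\[
  \xi_1\cdots\xi_r\in
  \cG_v(a_0,T_1\cdots T_r,a_r)(K_1\wedge\dots\wedge K_r)
\]
to be the list of all pairs $(w_1\cdots w_r,\,k_1\wedge\dots\wedge k_r)$
with $(w_i,k_i)$ an entry of $\xi_i$, in lexicographic order.
Proposition~\ref{prop:factor} identifies its value as
\begin{equation}\label{eq:value}
  |\xi_1\cdots\xi_r|_v\cong
  \bigl\{(e_1,\dots,e_r,p)\bigm| e_i\in|\xi_i|_{v_i},\
  p\in P_v\bigl(t(e_1)\cdots t(e_r)\bigr)\bigr\}.
\end{equation}
Given morphisms $\phi_i$ out of the $\xi_i$, define their product by
\[
  (e_1,\dots,e_r,p)\longmapsto(\phi_1e_1,\dots,\phi_re_r,p).
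\]
This makes sense because $t(\phi_ie_i)=t(e_i)$, and it makes the product
a functor. For $r=0$, the product is the one-entry list of the empty word
in $\cG(a_0,I_n,a_0)(S^0)$.

\begin{lemma}\label{lem:strict}
These functors are natural in the $K_i$, and are constant at the
basepoint if one factor is the basepoint. They are strictly associative:
a product of products is equal to the product of all the factors.
\end{lemma}
\begin{proof}
On objects, concatenation of words and lexicographic ordering are
associative, and both commute with deleting entries. On morphisms, the
first two claims are clear from the formula. For the last, an element of
the value of an iterated product consists of elements $e_i$ and some
paths. By associativity in Proposition~\ref{prop:factor}, the
concatenation of these paths is the path $p$ in~\eqref{eq:value}. The
iterated product of the $\phi_i$ replaces $e_i$ by $\phi_ie_i$ and leaves
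these paths alone, so it agrees with the $r$-fold product.
\end{proof}

By (S1), the case $r=1$ makes $v\mapsto\sY_v(a,T,b)$ a strictly
commutative cube. The cases $r=2$ and $r=0$ give associative, unital
pairings of these cubes. Define
\[
  \sH^n(a,b)=\sY(a,I_n,b),\qquad
  \sX(T)(a,b)=(\Sph^{-1})^{\wedge N_+}\wedge
  \Cone\bigl(v\mapsto\sY_v(a,T,b)\bigr).
\]
Then $\sX(I_n)=\sH^n$, and we have strictly associative and unital
pairings
\begin{equation}\label{eq:pairing}
  \sX(S)(a,b)\wedge\sX(T)(b,c)\to\sX(ST)(a,c).
\end{equation}
Taking both diagrams to be identities makes $\sH^n$ a spectral category
with object set $\Mat_n$. Taking one of them to be an identity makes
$\sX(T)$ an $(\sH^m,\sH^n)$-bimodule. The general case will be the gluing
map.

\subsection{Homotopy types and homology}

\begin{lemma}\label{lem:spheres}
The spectrum $\sY_v=\sY_v(a,T,b)$ is flat. The one-entry lists $(y,k)$
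with $y\in L_v$ define an equivalence
$\iota\colon\bigvee_{L_v}\Sph\to\sY_v$.
\end{lemma}
\begin{proof}
A simplex in the $d$th space of $\sY_v$ is a chain of morphisms between
lists whose second entries lie in $K^{\wedge d}$, where $K$ is a set of
simplices of $S^1$. For $U\subset\{1,\dots,d\}$, the map
$(\sY_v)_U\wedge S^{U^c}\to(\sY_v)_d$ is injective. Its image consists of
the chains in which, for each $i\notin U$, all these second entries have
the same $i$th coordinate. So the images for $U$ and $U'$ intersect in
the image for $U\cap U'$. The colimit in (S3) is therefore the union of
the images, and $\sY_v$ is flat.

Let $\cG'(K)$ be the full subgroupoid of lists all of whose words lie in
$L_v$. Any list $\xi$ is isomorphic to a list of the pairs
$(t(e),k(e))$, $e\in|\xi|_v$. So $\cG'(K)$ is equivalent to the whole
groupoid, and we may use it instead. Its morphisms are just permutations
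of entries. Filter its nerve by the length of the list. This filtration
is natural in $K$, its first stage is $(L_v)_+\wedge K$, and its $r$th
quotient is
\[
  (E\Sigma_r)_+\wedge_{\Sigma_r}\bigl((L_v)_+\wedge K\bigr)^{\wedge r}.
\]
For $K=S^d$ this quotient is $(rd-1)$-connected. Hence the $d$th space of
the cofiber of $\iota$ is $(2d-1)$-connected, and $\iota$ is an
equivalence by (S2).
\end{proof}

\begin{proposition}\label{prop:chains}
The singular chains $C_*\sH^n$ and $C_*\sX(T)$ are quasi-isomorphic to
$H^n$ and $C(T)$, compatibly with the multiplications, the bimodule
structures, and the pairings~\eqref{eq:pairing}.
\end{proposition}
\begin{proof}
Send a list $\xi$ to
\[
  \lambda(\xi)=\sum_{e\in|\xi|_v}t(e)\otimes k(e)\in
  \Z L_v\otimes\widetilde\Z[K].
\]
Isomorphic lists have the same image, so this defines a map
$\lambda\colon\sY_v\to H(\Z L_v)$. By~\eqref{eq:value} and the
observation after Lemma~\ref{lem:normal}, $\lambda$ carries our products,
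units, and cube maps to Khovanov's, on the nose. The composite
$\lambda\iota$ is the standard map $\bigvee_{L_v}\Sph\to H(\Z L_v)$. So,
by Lemma~\ref{lem:spheres}, the linear extension
$H\Z\wedge\sY_v\to H(\Z L_v)$ is an equivalence. Now take cones,
desuspend, and apply (S4). The vertex $v$ ends up in degree
$N-|v|-N_+=N_--|v|$, as required.
\end{proof}

\subsection{Invariance}

\begin{theorem}\label{thm:spec-inv}
Diagrams of isotopic oriented tangles have equivalent bimodules $\sX(T)$.
The equivalences for Reidemeister moves induce Khovanov's maps on
homology, up to sign.
\end{theorem}
\begin{proof}
Allowing only simple words in the lists defines a sub-bimodule
$\sX^s(T)\subset\sX(T)$. The proof of Lemma~\ref{lem:spheres} applies to
it unchanged, so the inclusion is an equivalence. A planar isotopy
identifies simple words, paths, and swaps, and hence gives an isomorphism
of the bimodules $\sX^s$.

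Now consider a deletion, with the notation of
Section~\ref{sec:filtration}. For an interval $J$, repeat the
construction using only simple words with $h(w)\in J$, and with $L^J$ and
$P^J$ in place of $L$ and $P$. This gives a cube of bimodules $\sY^J_v$
and a bimodule $\sX^J$. The proofs of Lemma~\ref{lem:spheres} and
Proposition~\ref{prop:chains} show that
$\sY^J_v\simeq\bigvee_{L^J_v}\Sph$ and $C_*\sX^J\simeq C^J$. There are
bimodule maps
\[
  \sX^s(T)\longleftarrow\sX^{\leq0}\longrightarrow\sX^0.
\]
The first is the inclusion. The second deletes the entries with $h(w)<0$,
and restricts morphisms to the elements $e$ with $h(t(e))=0$; the deleted
entries contribute no such elements. Under $\lambda$, these become the
maps of Lemma~\ref{lem:zigzag}. The spectra involved are bounded below,
so both maps are equivalences.

On the face determined by $v_0$, the cube $\sY^0$ is the cube that
defines $\sX^s(T')$. At a vertex whose restriction to $D$ is not
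$\geq v_0$ there are no words, so $\sY^0$ is a point. At the remaining
vertices off the face $L^0$ is empty, so $\sY^0$ is contractible.
Collapsing all vertices off the face to a point is therefore a map of
cubes and an equivalence at each vertex. The cone of the collapsed cube
is the $N_+(D)$-fold suspension of the cone of the face, by
Lemma~\ref{lem:acyclic}. Canceling these suspensions against $N_+(D)$
copies of $\Sph^{-1}$ gives an equivalence $\sX^0\to\sX^s(T')$, which
induces the isomorphism $C^0\cong C(T')$. The last claim now follows from
Lemma~\ref{lem:zigzag}.
\end{proof}

\section{Gluing}\label{sec:gluing}
All our spectra are flat, by Lemma~\ref{lem:spheres} and (S3). So the
derived tensor product of a right $\sH^n$-module $\mathscr M$ and a left
$\sH^n$-module $\mathscr N$ is computed by the bar construction
$\BarC(\mathscr M,\mathscr N)$, the realization of
\[
  [r]\longmapsto\bigvee_{b_0,\dots,b_r}\mathscr M(b_0)\wedge
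  \sH^n(b_0,b_1)\wedge\dots\wedge\sH^n(b_{r-1},b_r)\wedge\mathscr N(b_r).
\]
Since the pairings~\eqref{eq:pairing} are associative, multiplying all
the factors gives a map of $(\sH^m,\sH^p)$-bimodules
\[
  \mu\colon\sX(S)\otimes^{\mathbb L}_{\sH^n}\sX(T)\to\sX(ST).
\]

\begin{theorem}\label{thm:gluing}
The map $\mu$ is an equivalence.
\end{theorem}
\begin{proof}
The bar construction commutes with cones and desuspensions in each
variable, and $N_+$ is additive. So it is enough to fix $a$, $c$, and
vertices $u$ of $S$ and $v$ of $T$, and to prove that
\[
  \mu_{u,v}\colon\BarC\bigl(\sY_u(a,S,-),\sY_v(-,T,c)\bigr)\to
  \sY_{(u,v)}(a,ST,c)
\]
is an equivalence.

Let $a'$ and $e_\ell$ be as in Lemma~\ref{lem:free}. Left multiplication
by the one-entry lists $e_\ell$ gives a map
\[
  \epsilon_T\colon\bigvee_\ell\sY_v(a',T,c)\to\sY_{(u,v)}(a,ST,c).
\]
Both sides are equivalent to finite wedges of copies of $\Sph$. By
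Lemma~\ref{lem:free}, $\epsilon_T$ induces a bijection between the bases
of their homology groups, so it is an equivalence. The same argument with
$I_n$ in place of $T$ gives an equivalence of right modules
$\epsilon_{I_n}\colon\bigvee_\ell\sH^n(a',-)\to\sY_u(a,S,-)$. By
associativity, the square
\[
\xymatrix{
  \bigvee_\ell\BarC\bigl(\sH^n(a',-),\sY_v(-,T,c)\bigr)
    \ar[r]\ar[d]_{\BarC(\epsilon_{I_n},1)}
  & \bigvee_\ell\sY_v(a',T,c)\ar[d]^{\epsilon_T}\\
  \BarC\bigl(\sY_u(a,S,-),\sY_v(-,T,c)\bigr)\ar[r]^-{\mu_{u,v}}
  & \sY_{(u,v)}(a,ST,c)
}
\]
commutes. The top map is an equivalence by the usual extra degeneracy.
The left map is an equivalence by (S2) and (S3). Hence so is $\mu_{u,v}$.
\end{proof}

\section{Quantum gradings}\label{sec:q}
Extend $q$ additively to words. Then $q(t(p))=q(w)$ for every
$p\in P_v(w)$, so the sets and correspondences in $\MB_T$ are graded.

Let $\sY_{v,i}$ be defined like $\sY_v$, using only words with $q=i$. The
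proof of Lemma~\ref{lem:spheres} shows that $\sY_{v,i}$ is flat and is
equivalent to a wedge of spheres indexed by the labelings of degree $i$.
So the natural map $\bigvee_i\sY_{v,i}\to\sY_v$ is an equivalence. The
cube maps preserve $i$ and the products add degrees. After shifting $i$
by $2N_--N_+$, we obtain graded spectral categories and bimodules which
refine $\sH^n$ and $\sX(T)$.

The proofs above apply degree by degree. In
Theorems~\ref{thm:comb-inv} and~\ref{thm:spec-inv}, the identification of
$L^0$ with the labelings over $T'$ preserves the shifted grading because
$j(g_0)=0$. In Theorem~\ref{thm:gluing}, the elements $e_\ell$ are
homogeneous and the shift $2N_--N_+$ is additive. So
Theorems~\ref{thm:one} and~\ref{thm:two} hold with quantum gradings.

\end{document}
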